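# A convexity proof of the fractional vector-valued Littlewood–Paley–Stein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torrea and Zhang characterized the Lusin cotype and type of a Banach space by fractional $g$-functions of subordinated Poisson semigroups. We prove their characterization from the definitions, for all exponents and all orders of differentiation. The main step bounds a derivative of the Poisson semigroup pointwise by a defect in Jensen's inequality, and then sums the defects by telescoping. The first-order case is not assumed. No dilation theorem, singular integral theory, interpolation or holomorphic functional calculus is used.

## 1. Introduction

Let $X$ be a Banach space with norm $|\cdot|$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega;X)$ or $L^p(\Omega)$. A *symmetric diffusion semigroup* $(T_t)$ on $(\Omega,\mu)$ is a semigroup of positive contractions on every $L^p$, self-adjoint and strongly continuous on $L^2$, with $T_t1=1$. Its subordinated Poisson semigroup is
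$$
P_t=\int_0^\infty k_t(u)\,T_u\,du,\qquad k_t(u)=\frac{t\,e^{-t^2/4u}}{2\sqrt\pi\,u^{3/2}} .
$$
Let $E_0$ be the contractive projection onto the fixed points of $(P_t)$. For $\alpha>0$, $m=\lfloor\alpha\rfloor+1$ and $1<q<\infty$, put
$$
D_t^\alpha=\frac{t^\alpha}{\Gamma(m-\alpha)}\int_0^\infty(-\partial_t)^mP_{t+s}\,s^{m-\alpha-1}\,ds,
\qquad
g_\alpha f=\Big(\int_0^\infty|D_t^\alpha f|^q\,\frac{dt}t\Big)^{1/q}.
$$
Up to a factor of modulus one, $D_t^\alpha$ is the operator $t^\alpha\partial_t^\alpha P_t$ of [TZ]. For $1<p<\infty$ we consider two inequalities, each required for all $f\in L^p(\Omega;X)$:
$$
\|g_\alpha f\|_p\le C\|f\|_p, \tag{U}
$$
$$
\|f\|_p\le C\big(\|E_0f\|_p+\|g_\alpha f\|_p\big). \tag{L}
$$

On the circle $\mathbb T$ with normalized measure, $P_t$ will always be the classical Poisson semigroup. It has multiplier $e^{-t|j|}$ and is subordinated to the heat semigroup. The space $X$ has *Lusin cotype $q$* (respectively *Lusin type $q$*) if, for some $p\in(1,\infty)$, (U) (respectively (L)) holds on $\mathbb T$ with $g_\alpha f$ replaced by
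$$
Gf=\Big(\int_0^1(1-\rho)^{q-1}\,|\partial_\rho P_{\log(1/\rho)}f|^q\,d\rho\Big)^{1/q}.
$$

The following statements contain the main result of Torrea and Zhang [TZ, Theorems A and B].

**Theorem A.** *Let $2\le q<\infty$. The following are equivalent.*

- (a) *$X$ has Lusin cotype $q$.*
- (b) *(U) holds on $\mathbb T$ for some $p\in(1,\infty)$ and some $\alpha>0$.*
- (c) *$X$ has an equivalent norm such that, for some $\delta>0$ and all $x,y\in X$,*
$$
\Big|\frac{x+y}2\Big|^q+\delta\Big|\frac{x-y}2\Big|^q\le\frac{|x|^q+|y|^q}2. \tag{1}
$$
- (d) *(U) holds for every symmetric diffusion semigroup, every $p\in(1,\infty)$ and every $\alpha>0$, with $C$ independent of the semigroup.*

**Theorem B.** *Let $1<q\le2$. The following are equivalent.*

- (a) *$X$ has Lusin type $q$.*
- (b) *(L) holds on $\mathbb T$ for some $p\in(1,\infty)$ and some $\alpha>0$.*
- (c) *(L) holds for every symmetric diffusion semigroup, every $p\in(1,\infty)$ and every $\alpha>0$, with $C$ independent of the semigroup.*

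The Euclidean results of [TZ] on area functions, almost everywhere finiteness and the Hilbert transform are separate statements and are not treated here.

### Previous proofs

Xu [X1] proved that Lusin type and cotype coincide with martingale type and cotype. Pisier [P] had characterized the latter by renormings.

Martínez, Torrea and Xu [MTX] proved the case $\alpha=1$ for general semigroups. They discretize the ergodic averages of $T_t$, apply Rota's dilation theorem, and estimate Cesàro means of martingales by an $\ell^q$-valued Doob inequality.

Torrea and Zhang take these results as input. They add a calculus of fractional derivatives and an iteration based on vector-valued Calderón–Zygmund theory. Their Theorem B also uses the projection theorem [MTX, Theorem 3.2]. Xu [X3] later pointed out a gap in its original proof and supplied another.

There are two later approaches.

- Hytönen and Naor [HN] found a short argument for $p=q$, based on Rota's theorem. Xu [X2] extended it to $T_t$ itself and all integer orders; see also [HL], and [B+] for fractional orders. For $p\ne q$ this approach needs the main estimate of [MTX] and complex interpolation.
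- Xu [X3] treated regular contraction semigroups by Fendler's dilation, singular integrals and holomorphic functional calculus.

These later works cover more semigroups or give sharp constants, which we do not attempt.

### What is new

The new part is the direct proof in Section 3 of the hard implication, Theorem A (c)⇒(d). It rests on two elementary convexity lemmas, treats all $p$ at once, and uses no martingales. The maximal inequality it needs follows from the second lemma.

Several ingredients have precedents.

- The domination of derivatives of $P_t$ by the semigroup appears in [FMS].
- Lowering an exponent at the cost of a maximal function is Stein's device [S].
- Splitting time into geometric progressions is used in [HN].
- A related scalar estimate of time derivatives by entropy decrements appears in [LLL].
- Lemma 2 is a semigroup analogue of the Garsia–Neveu inequality [G], proved by the Bellman function method.

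Sections 4 and 5 adapt known arguments, credited there. We give them in full, so nothing from the papers above is assumed. Beyond elementary real and functional analysis, we use only the spectral theorem, Plancherel's theorem and Doob's maximal inequality.

## 2. Reduction to integer order

We regard $X$ as a real space. Constants in $\lesssim$ never depend on the functions or the times involved. Since $P_t$ is positive and $P_t1=1$, it satisfies Jensen's and Hölder's inequalities almost everywhere, and $|P_tf|\le P_t|f|$. Continuous $L^p$-valued functions of $t$ are taken in jointly measurable versions. They are carried by a $\sigma$-finite set, so Fubini's theorem applies.

For an integer $m\ge1$ we have $D_t^m=(-t)^m\partial_t^mP_t$. The quotient $t^m\partial_t^mk_t(u)/k_t(u)$ is a polynomial in $t^2/u$, and $k_{2t}(u)/k_t(u)=2e^{-3t^2/4u}$. Also $\int k_t\,du=1$ for all $t$. Hence there is a bounded function $b_m$ such that
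$$
D^m_{2t}=\int_0^\infty b_m(t^2/u)\,k_t(u)\,T_u\,du,\qquad D_{2t}^m1=0. \tag{2}
$$
In particular,
$$
|D_{2t}^mF|\lesssim P_t|F|. \tag{3}
$$

For $\alpha>0$ and $m=\lfloor\alpha\rfloor+1$, substitute $s=(\lambda-1)t$ in the definition of $D_t^\alpha$:
$$
D_t^\alpha=\frac1{\Gamma(m-\alpha)}\int_1^\infty(\lambda-1)^{m-\alpha-1}\lambda^{-m}\,D^m_{\lambda t}\,d\lambda .
$$
The weight is integrable and $dt/t$ is dilation invariant. Minkowski's inequality therefore gives
$$
g_\alpha f\lesssim g_mf. \tag{4}
$$

On scalar $L^2$ we have $P_t=e^{-t\Lambda}$ with $\Lambda\ge0$ self-adjoint, and $D_t^\alpha=(t\Lambda)^\alpha e^{-t\Lambda}$. The operator identities used below follow from this formula and extend to $L^p(\Omega;X)$ by density.

## 3. Uniform convexity implies the upper estimate

**Lemma 1.** *Assume (1) and let $1<a<q$. Every $X$-valued random variable $Y$ with finitely many values satisfies*
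$$
\big(\mathbb E|Y-\mathbb EY|\big)^q\lesssim(\mathbb E|Y|)^{q-a}\,\big(\mathbb E|Y|^a-|\mathbb EY|^a\big).
$$

*Proof.* Let $x=\mathbb EY$, and choose $x^*\in X^*$ with $|x^*|\le1$ and $x^*(x)=|x|$. For $b>1$ put
$$
\Delta_b(y)=|y|^b-|x|^b-b|x|^{b-1}x^*(y-x).
$$
By Taylor's formula in one variable,
$$
\Delta_b(y)=b(b-1)\int_{|x|}^{|y|}(|y|-\tau)\,\tau^{b-2}\,d\tau+b|x|^{b-1}\big(|y|-x^*(y)\big).
$$
Both terms are nonnegative. Comparing each of them for $b=q$ and $b=a$ gives $\Delta_q(y)\lesssim(|x|+|y|)^{q-a}\Delta_a(y)$.

Inequality (1) says that $\Delta_q(\frac{x+y}2)+\delta|\frac{x-y}2|^q\le\frac12\Delta_q(y)$. Since $\Delta_q\ge0$, we obtain
$$
|y-x|\lesssim(|x|+|y|)^{(q-a)/q}\,\Delta_a(y)^{1/q}.
$$
Put $y=Y$ and take expectations. Hölder's inequality applies because $\frac{q-a}q+\frac1q\le1$. Finally, $|x|\le\mathbb E|Y|$ and $\mathbb E\Delta_a(Y)=\mathbb E|Y|^a-|x|^a$. ∎

**Lemma 2.** *Let $1<r<\infty$ and $0\le t_0<\dots<t_N$. Suppose that nonnegative functions $u_n,d_n\in L^r(\Omega)$ satisfy*
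$$
u_n+d_n=P_{t_n-t_{n-1}}u_{n-1}\qquad(1\le n\le N).
$$
*Then $\big\|\sum_{n=1}^NP_{t_n}d_n\big\|_r\le C_r\|u_0\|_r$.*

*Proof.* Let $s=r/(r-1)$. For $u,h\ge0$ define
$$
B(u,h)=\sup_{\lambda>0}\big[\lambda u+s\lambda^{s-1}h-(s-1)\lambda^s\big].
$$
Letting $\lambda\to0$ shows $B\ge0$, and Young's inequality gives $B(u,h)\le C_r(u^r+h^s)$. As a countable supremum of affine functions, $B$ obeys Jensen's inequality for each $P_t$.

The $\lambda$-derivative of the bracket is $u+s(s-1)\lambda^{s-2}(h-\lambda)$, which is nonnegative for $\lambda\le h$. So the supremum may be restricted to $\lambda\ge h$. Consequently
$$
B(u+d,h)\ge B(u,h)+dh\qquad(d\ge0).
$$

Now take $0\le h\in L^s(\Omega)$ and set $h_n=P_{t_n}h$. With $Q=P_{t_n-t_{n-1}}$,
$$
B(u_n,h_n)+d_nh_n\le B(Qu_{n-1},Qh_{n-1})\le Q\,B(u_{n-1},h_{n-1}).
$$
Integrate, use that $Q$ is a contraction on $L^1$, and sum over $n$. The sum telescopes, and by symmetry of $P_t$,
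$$
\int h\sum_nP_{t_n}d_n=\sum_n\int d_nh_n\le\int B(u_0,h_0)\le C_r\big(\|u_0\|_r^r+\|h\|_s^s\big).
$$
By homogeneity we may assume $\|u_0\|_r=1$. Take the supremum over $\|h\|_s\le1$. ∎

Stein's maximal theorem [S] for $P_t$ is a special case.

**Corollary 3.** *For $1<p<\infty$ and $0\le w\in L^p$, the lattice supremum $w^*=\sup_{t>0}P_tw$ satisfies $\|w^*\|_p\le C_p\|w\|_p$.*

*Proof.* It suffices to bound $w_N=\max_{1\le n\le N}P_{2t_n}w$ for $0=t_0<t_1<\dots<t_N$. Partition $\Omega$ into sets $\Omega_n$ on which the maximum is attained at $n$. Given $0\le h\in L^{p'}$, apply Lemma 2 to $u_n=P_{t_n}\sum_{k>n}h1_{\Omega_k}$ and $d_n=P_{t_n}(h1_{\Omega_n})$. This gives
$$
\int h\,w_N=\int w\sum_nP_{t_n}d_n\le C_{p'}\|w\|_p\|h\|_{p'}.\qquad∎
$$

**Proof of Theorem A, (c)⇒(d).** We may assume that the given norm satisfies (1). By (4) it suffices to estimate $g_m$ for an integer $m\ge1$. Fix $1<a<\min(p,q)$.

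*The pointwise estimate.* We claim that for every $F\in L^p(\Omega;X)$,
$$
|D_{2t}^mF|\lesssim(P_t|F|)^{(q-a)/q}\,\big(P_t|F|^a-|P_tF|^a\big)^{1/q}\quad\text{a.e.} \tag{5}
$$
Suppose first that $F=\sum_jx_j1_{\Omega_j}$ for a finite partition $(\Omega_j)$ of $\Omega$. At almost every point, the numbers $\pi_j=P_t1_{\Omega_j}$ form a probability vector. By (2), the numbers $c_j=D^m_{2t}1_{\Omega_j}$ satisfy $|c_j|\lesssim\pi_j$ and $\sum_jc_j=0$. Hence
$$
|D_{2t}^mF|=\Big|\sum_jc_j(x_j-P_tF)\Big|\lesssim\sum_j\pi_j\,|x_j-P_tF|,
$$
and Lemma 1 gives (5). For general $F$, approximate in $L^p$ by simple functions and pass to a subsequence along which all terms of (5) converge almost everywhere.

Now fix $f\in L^p(\Omega;X)$ and define the Jensen defect
$$
d(t)=P_t|P_tf|^a-|P_{2t}f|^a\ge0 .
$$
We have $D^m_{5t}f=(5/2)^m\,P_{2t}D^m_{2t}P_tf$. Apply (5) to $F=P_tf$, noting that $P_t|F|\le P_{2t}|f|$. Hölder's inequality for the outer $P_{2t}$ then gives
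$$
|D^m_{5t}f|^q\lesssim(P_{4t}|f|)^{q-a}\,P_{2t}d(t).
$$
Integrating against $dt/t$,
$$
(g_mf)^q\lesssim(|f|^*)^{q-a}R,\qquad
R=\int_0^\infty P_{2t}d(t)\,\frac{dt}t=\int_1^2\sum_{k\in\mathbb Z}P_{2^{k+1}\tau}\,d(2^k\tau)\,\frac{d\tau}\tau. \tag{6}
$$

*Summing the defects.* For any $t_0>0$, apply Lemma 2 with
$$
r=p/a,\qquad t_n=2^nt_0,\qquad u_n=|P_{t_n}f|^a,\qquad d_n=d(t_{n-1}).
$$
Its hypothesis is exactly the definition of $d(t)$, and $\|u_0\|_r\le\|f\|_p^a$. Thus every finite partial sum of the series in (6) has $L^{p/a}$ norm at most $C_r\|f\|_p^a$. By monotone convergence and Minkowski's inequality, $\|R\|_{p/a}\lesssim\|f\|_p^a$. Hölder's inequality and Corollary 3 now give
$$
\|g_mf\|_p^q\lesssim\big\||f|^*\big\|_p^{q-a}\,\|R\|_{p/a}\lesssim\|f\|_p^q.\qquad∎
$$

## 4. The remaining implications of Theorem A

### Proof of (d)⇒(a)⇒(b)

It is enough to show that on $\mathbb T$, for $1<p,q<\infty$,
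$$
\|g_1f\|_p\le\|Gf\|_p\lesssim\|g_1f\|_p. \tag{7}
$$
The substitution $\rho=e^{-t}$ gives
$$
(Gf)^q=\int_0^\infty(e^t-1)^{q-1}|\partial_tP_tf|^q\,dt.
$$
So $g_1f\le Gf$, and the range $t\le2$ contributes $\lesssim(g_1f)^q$.

For $t\ge2$ and $\frac12\le s\le1$, write $\partial_tP_tf=P_{t-s}\,\partial_sP_sf$. The function $\partial_sP_sf$ has mean zero, and the kernel of $P_{t-s}$ is $1+O(e^{-t})$. Hence $|\partial_tP_tf|\lesssim e^{-t}\|\partial_sP_sf\|_1$. Averaging over $s$ gives $|\partial_tP_tf|\lesssim e^{-t}\|g_1f\|_1$. So the range $t\ge2$ contributes $\lesssim\|g_1f\|_1^q$, which proves (7). ∎

### Proof of (b)⇒(c)

We combine three classical devices: lacunary transference as in Bourgain [Bo], a good-$\lambda$ inequality [BG], and Pisier's renorming [P].

A *dyadic martingale* is a finite sequence $M_k=\sum_{j\le k}v_j\varepsilon_j$, $0\le k\le n$. Here the $\varepsilon_j$ are independent uniform signs and $v_j=v_j(\varepsilon_1,\dots,\varepsilon_{j-1})\in X$. Put $S_k=(\sum_{j\le k}|v_j|^q)^{1/q}$ and $S=S_n$.

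**Step 1: there is $K$ such that $\|S\|_p\le K\|M_n\|_p$ for all dyadic martingales.**

Let $\varepsilon=\operatorname{sgn}\cos$. Realize $M_n$ as a function $F$ on $\mathbb T^n$ by taking $\varepsilon_j=\varepsilon(\theta_j)$. Put $\psi(s)=s^\alpha e^{-s}$ and $\xi=(N,N^2,\dots,N^n)$, where $N\ge2$ is an integer. Let $A_t$ be the Fourier multiplier $\psi(t|\nu\cdot\xi|)$, $\nu\in\mathbb Z^n$.

The operator $D_t^\alpha$ on $\mathbb T$ sends $z\mapsto F(\theta+z\xi)$ to $z\mapsto(A_tF)(\theta+z\xi)$. Apply (U) to these functions and integrate the $p$-th powers over $\theta$. Keeping only the disjoint time intervals $[N^{-k},2N^{-k})$, we get
$$
\Big\|\Big(\sum_{k=1}^n\int_1^2|A_{sN^{-k}}F|^q\,\frac{ds}s\Big)^{1/q}\Big\|_p\le C\|M_n\|_p .
$$

As $N\to\infty$, the symbol of $A_{sN^{-k}}$ tends boundedly to $\psi(s|\nu_k|)$ if $\nu_{k+1}=\dots=\nu_n=0$, and to $0$ otherwise. The limiting operator averages out $\theta_{k+1},\dots,\theta_n$ and applies $D_s^\alpha$ in $\theta_k$. Since $F$ takes values in a finite-dimensional space, Plancherel's theorem gives
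$$
A_{sN^{-k}}F\to v_k\,(D_s^\alpha\varepsilon)(\theta_k)\quad\text{in }L^2(\mathbb T^n\times[1,2];X).
$$
Pass to an almost everywhere convergent subsequence and use Fatou's lemma:
$$
\Big\|\Big(\sum_k|v_k|^q\gamma(\theta_k)^q\Big)^{1/q}\Big\|_p\le C\|M_n\|_p,
\qquad \gamma=\Big(\int_1^2|D_s^\alpha\varepsilon|^q\,\frac{ds}s\Big)^{1/q}.
$$
Translation by $\pi$ preserves $\gamma$ and changes the sign of $\varepsilon$. So the conditional expectation of $\gamma(\theta_k)$ given all the signs is the constant $c=\int\gamma>0$. By Jensen's inequality, $c\|S\|_p\le C\|M_n\|_p$.

**Step 2: $\mathbb ES^q\lesssim\mathbb E|M_n|^q$.**

Put $W_k=\max_{j\le k}(|M_{j-1}|+|v_j|)$. Both $S_k$ and $W_k$ increase with $k$ and depend only on $\varepsilon_1,\dots,\varepsilon_{k-1}$. For $\lambda,\eta>0$, form a dyadic martingale $M'$ by keeping only the steps $k$ with $S_k>\lambda$ and $W_k\le\eta\lambda$.

These steps form an interval, so $|M'_n|\le2\eta\lambda\,1_{\{S>\lambda\}}$. On $\{S>2\lambda,\ W_n\le\eta\lambda\}$, the function $S'$ associated with $M'$ exceeds $\lambda$. Step 1 for $M'$ and Chebyshev's inequality give
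$$
\mathbb P(S>2\lambda)\le(2K\eta)^p\,\mathbb P(S>\lambda)+\mathbb P(W_n>\eta\lambda).
$$
Choose $\eta$ with $(2K\eta)^p=2^{-q-1}$ and integrate against $q\lambda^{q-1}d\lambda$. This yields $\mathbb ES^q\lesssim\mathbb EW_n^q$. Since $W_n\le3\max_k|M_k|$, Doob's inequality finishes the step.

**Step 3: the norm.**

For every $x\in X$ we have $|x|\le\|x+M_n\|_q$, and hence $\|M_n\|_q\le2\|x+M_n\|_q$. By Step 2 there is $\delta>0$ such that $\delta\,\mathbb ES^q\le\frac12\mathbb E|x+M_n|^q$ for all $x$ and $M$. Define
$$
V(x)=\inf_M\big(\mathbb E|x+M_n|^q-\delta\,\mathbb ES^q\big),
$$
where $M$ runs over dyadic martingales of all lengths. Then $\frac12|x|^q\le V(x)\le|x|^q$ and $V(\lambda x)=|\lambda|^qV(x)$.

Consider martingales whose first step is $v\varepsilon_1$ and which continue arbitrarily on each of the two branches. They show that
$$
V(x)+\delta|v|^q\le\tfrac12\big(V(x+v)+V(x-v)\big).
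$$
Thus $V$ is midpoint convex and locally bounded, hence convex. Therefore $V^{1/q}$, the Minkowski functional of $\{V\le1\}$, is an equivalent norm. It satisfies (1) because $V(v)\le|v|^q$. This completes the proof of Theorem A. ∎

## 5. Duality and Theorem B

The following argument follows the duality scheme of [MTX] and [X3].

**Proposition 4.** *Fix a semigroup, $1<p,q<\infty$ and $\alpha>0$. Then (L) holds for $(X,p,q)$ if and only if (U) holds for $(X^*,p',q')$. Each constant is controlled by the other, independently of the semigroup.*

*Proof that (U) implies (L).* For scalar $f,\varphi\in L^2$, the spectral theorem gives
$$
\int(f-E_0f)\,\varphi\,d\mu=\frac{4^\alpha}{\Gamma(2\alpha)}\int\!\!\int_0^\infty D_t^\alpha f\,D_t^\alpha\varphi\,\frac{dt}t\,d\mu .
$$
By Section 3 with $X=\mathbb R$ and $q=2$, this identity extends by continuity to $L^p\times L^{p'}$. By linearity it then holds, with the duality pairing, for every $f\in L^p(\Omega;X)$ and every simple $\varphi\in L^{p'}(\Omega;X^*)$. Hölder's inequality and (U) bound the right side by a constant times $\|g_\alpha f\|_p\|\varphi\|_{p'}$. Taking the supremum over $\|\varphi\|_{p'}\le1$ gives (L).

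*Proof that (L) implies (U).* Write $[H_t]=\big\|(\int_0^\infty|H_t|^q\frac{dt}t)^{1/q}\big\|_p$. For scalar functions $w_t\ge0$ we have, uniformly in $c>0$,
$$
[P_{ct}w_t]\lesssim[w_t]. \tag{8}
$$
For $p=q$ this is contractivity. For $p>q$, take $0\le h\in L^{(p/q)'}$. Jensen's inequality and symmetry give
$$
\int h\int_0^\infty(P_{ct}w_t)^q\,\frac{dt}t\,d\mu\le\int h^*\int_0^\infty w_t^q\,\frac{dt}t\,d\mu,
$$
and (8) follows from Corollary 3. The case $p<q$ follows by duality, since then $p'>q'$.

Let $m=\lfloor\alpha\rfloor+1$. Let $H_s$ be a step function of $s$, supported in a compact interval $J\subset(0,\infty)$, with values in $L^p(\Omega;X)$. Put $f=\int_JD_s^mH_s\,\frac{ds}s$. Then $E_0f=0$. Since
$$
D_t^mD^m_{\lambda t}=\lambda^m(1+\lambda)^{-2m}D^{2m}_{(1+\lambda)t},
$$
estimate (3) gives
$$
|D_t^mf|\lesssim\int_0^\infty\frac{\lambda^m}{(1+\lambda)^{2m}}\,P_{(1+\lambda)t/2}|H_{\lambda t}|\,\frac{d\lambda}\lambda .
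$$
By Minkowski's inequality and (8), $\|g_mf\|_p\lesssim[H_t]$. Hence (L) and (4) yield $\|f\|_p\lesssim[H_t]$. For $\varphi\in L^{p'}(\Omega;X^*)$ we conclude that
$$
\Big|\int\!\!\int_J\langle H_s,D_s^m\varphi\rangle\,\frac{ds}s\,d\mu\Big|
=\Big|\int\langle f,\varphi\rangle\,d\mu\Big|\lesssim[H_t]\,\|\varphi\|_{p'} .
$$

Such $H$ are dense in $L^p(\Omega;L^q(J,\frac{ds}s;X))$, which is norming for $L^{p'}(\Omega;L^{q'}(J,\frac{ds}s;X^*))$. The function $(D_s^m\varphi)_{s\in J}$ lies in the latter space by (3) and Corollary 3. Take the supremum over $[H_t]\le1$ and let $J$ increase to $(0,\infty)$. This proves (U) for $(X^*,p',q')$ with order $m$, and (4) gives it with order $\alpha$. ∎

**Proof of Theorem B.** The implications (c)⇒(a)⇒(b) follow from (7). Assume (b). By Proposition 4 on $\mathbb T$, the space $X^*$ satisfies Theorem A(b) with exponent $q'$. It therefore satisfies Theorem A(d). Proposition 4, applied now to an arbitrary semigroup, exponent $p$ and order $\alpha$, gives (c). ∎
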